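\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\sl{\mathfrak{sl}}\def\so{\mathfrak{so}}\def\sp{\mathfrak{sp}}
\def\gl{\mathfrak{gl}}\def\spin{\mathfrak{spin}}
\def\g{\mathfrak g}\def\s{\mathfrak s}\def\fl{\mathfrak l}\def\m{\mathfrak m}
\def\ft{\mathfrak t}\def\fc{\mathfrak c}\def\z{\mathfrak z}\def\fa{\mathfrak a}
\def\C{\mathbb C}\def\x{\otimes}\def\W{\wedge}\def\vp{\mathbin{\underline\oplus}}
\def\G{\mathsf G_2}\def\F{\mathsf F_4}\def\E{\mathsf E}
\def\B#1{\mathbf{#1}}\def\e#1{$\langle#1\rangle$}
\def\crit#1{\medskip\noindent{\bf[#1]}\ }
\def\Def{\medskip\noindent{\bf Definition:} }

\title{Classification of symplectic representations of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

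\begin{document}

\begin{abstract}
The complexity of a symplectic representation $V$ of a connected reductive group $G$ is half the generic rank of the Poisson bracket on $\mathcal O(V)^G$. Complexity zero means multiplicity free, and this case was classified by Knop and Losev. We treat all complexities. After two elementary reductions, the generic isotropy algebra is a direct sum of tabulated contributions of the simple factors of $G$, apart from two series and nine single representations, all multiplicity free. This gives a closed formula for the complexity. We list the representations of complexity one, and we prove that in each complexity the building blocks form finitely many series.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\C$ and let $V$ be a finite dimensional $G$-module with an invariant symplectic form. The form makes the ring $\mathcal O(V)^G$ a Poisson algebra, and one may ask how far its bracket is from being zero.

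\Def The \emph{complexity} $c(V)=c(\g,V)$ is half the generic rank of the Poisson bracket on $V/\!\!/G$.
\medskip

Thus $2c(V)$ is the dimension of the symplectic reductions of $V$, see \cite{Kn2}. It is also called the corank. If $V=U\oplus U^*$, then $c(V)$ is the usual complexity of $U$, i.e., the codimension of a generic Borel orbit \cite{Kn3}.

The representations of complexity zero are the multiplicity free ones. Those of the form $U\oplus U^*$ were found by Kac \cite{Ka}, Benson--Ratcliff \cite{BR} and Leahy \cite{Le}. The general classification is due to Knop \cite{Kn1} and, independently, Losev \cite{Lo1}. It has recently been used to classify hyperspherical varieties \cite{TWZ}. For affine homogeneous spaces the step to complexity one was taken by Panyushev \cite{Pa} and Arzhantsev--Chuvashova \cite{AC}. For symplectic representations we know of no classification in positive complexity.

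The complexity is governed by the generic isotropy algebra $\fl$. For reductive $\mathfrak h$, let $b(\mathfrak h)$ be the dimension of a Borel subalgebra. The algebra $\fl$ may also have summands $\sp_{2m-1}$, the isotropy algebra of a non-zero vector in $\sp_{2m}$. We put $b(\sp_{2m-1})=m^2$ and extend $b$ additively. Knop's structure theorem (Theorem \ref{struct} below) implies
\begin{equation}\label{cl}
c(V)=\tfrac12\dim V-b(\g)+b(\fl).
\end{equation}
For a given $V$ one can compute $\fl$ by the algorithm of \cite{Kn1}. Tables exist when $\g$ is simple or $V$ is irreducible (Elashvili \cite{El1,El2}). In general the difficulty is that $\fl$ may contain a torus which is spread over several simple factors of $\g$. Our central result is that this almost never happens. The words ``connected'' and ``reduced'' are explained in \S2, where the general case is traced back to this one.

\begin{theorem}\label{intro}
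Let $V$ be connected, reduced and not multiplicity free. Let $\fc$ be the center of $\g$. Then $\fl$ is the direct sum of the generic isotropy algebras of the ideals $\s+\fc$, where $\s$ runs through the simple factors of $\g$.
\end{theorem}

The summands are listed in Table 1. So \eqref{cl} becomes an explicit formula, and the classification in \cite{Kn1} is the solution of the equation $c(V)=0$. We solve the equation $c(V)=1$ completely (Theorem \ref{one}). In particular this classifies the $G$-modules $U$ of complexity one. For each $c\ge2$ we prove that the connected reduced solutions form finitely many series (Theorem \ref{finite}), but we do not write these lists out.

The tables of \cite{Kn1} are used as input and are not reproved. The two reductions in \S2, and criteria [A], [B], [E] in \S3, are quantitative versions of arguments from that paper. Criterion [C] is the index method of Andreev--Vinberg--Elashvili \cite{AVE}. For $\fl=0$, formula \eqref{cl} is also in \cite{Lo2}.

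\section{Statement of the classification}

We use the terminology of \cite[\S2]{Kn1}. All Lie algebras are algebraic and act faithfully. A \emph{factor} of $\g$ is a simple ideal, $\fc$ is the center, and $\ft^n$ is an $n$-dimensional torus. The indecomposable symplectic summands of $V$ are its \emph{components}. They are irreducible (type 1) or of the form $U\oplus U^*$ (type 2). Representations with conjugate images are identified. A representation is \emph{connected} if it is not a product $(\g_1+\g_2,V_1\oplus V_2)$ of two non-zero ones.

It is \emph{saturated} if $\g$ is its own normalizer in $\sp(V)$. This means that the components of type 1 are pairwise non-isomorphic, and that each component $U\oplus U^*$ of type 2 has its own $\ft^1\subseteq\fc$, acting on it with weights $\pm1$. Such a component is written $T(U)$.

The name of a Lie algebra also stands for its defining module. In $X\vp Y$ the two algebras next to the sign are identified. If there are three summands, the common factor is underlined. The letter $N$ is always even, and $\sl_2=\sp_2$. Note that $\sl_2$, $\sl_4=\so_6$, $\sp_4=\so_5$ and $\so_8$ have more than one defining module. Algebras with a negative subscript are zero. For $n\ge0$ we have
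\[
b(\gl_n)=\tbinom{n+1}2,\qquad b(\so_n)=\lfloor n^2/4\rfloor,\qquad b(\sp_n)=\lfloor(n+1)^2/4\rfloor .
\]

The first reduction concerns the center.

\begin{theorem}\label{sat}
Let $\bar\fc$ be a Cartan subalgebra of the centralizer of $\g$ in $\sp(V)$. Then $\bar\g=\g+\bar\fc$ is saturated. If $\fa$ is the projection to $\bar\fc$ of the generic isotropy algebra of $\bar\g$, then
\[
c(\g,V)=c(\bar\g,V)+\dim\bar\fc/(\fc+\fa).
\]
\end{theorem}

The second reduction concerns $\sl_2$.

\Def A saturated representation is \emph{reduced} if every factor $\sl_2$ acts on only one component, and there is no component $T(U)$ with $U$ an orthogonal module of $[\g,\g]$. The trivial module counts as orthogonal.
\medskip

A saturated representation $(\g,V)$ becomes reduced if we enlarge $\g$ to an algebra $\hat\g$ as follows.
\begin{itemize}
\item A factor $\sl_2$ acting on $s\ge2$ components is called a \emph{link}. Replace it by $s$ copies, one for each of these components.
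\item Replace each $T(U)$ with $U$ orthogonal by $U\x\sl_2$.
\end{itemize}
We call the new factors $\sl_2$ the \emph{ports}. The representation $(\hat\g,V)$ is a product of connected reduced ones, the \emph{pieces}. The \emph{defect} $d(P)$ of a piece $P$ is the number of its ports minus the dimension of the image of its generic isotropy algebra in the sum of these ports. Conversely, $\g$ is recovered from the pieces by identifying some ports and restricting the others to $\ft^1$.

\begin{theorem}\label{glue}
For every saturated representation,
\[
c(V)=\sum_{\text{pieces }P}\bigl(c(P)+d(P)\bigr)+\sum_{\text{links}}(s-2).
\]
\end{theorem}

For a factor $\s$, let $\fl(\s)=\fl\cap(\s+\fc)$. This is the generic isotropy algebra of $\s+\fc$. Table 1 gives it in terms of the non-trivial part of the $\s$-module $V$. There modules are denoted by their dimension, $DU$ means $U\oplus U^*$, and $\B{14}$, $\B{14'}$ are $\W_0^2\sp_6$, $\W^3_0\sp_6$. Without the contribution of $\fc$, these data go back to \cite{El1}.

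\begin{table}[ht]
\caption{The algebras $\fl(\s)$. In all other cases $\fl(\s)=0$.}
\small
\begin{tabular}{|llll|}\hline
&$\s$&module&$\fl(\s)$\\\hline
\e{1.1}&$\sl_n$, $n\ge3$&$k\cdot D\B n$&$\gl_{n-k}$\\
\e{1.2}&$\so_n$, $n\ge5$&$k\cdot\B n$&$\so_{n-k}$\\
\e{1.3}&$\sp_N$, $N\ge2$&$k\cdot\B N$, $k\ne2$&$\sp_{N-k}$\\
\e{1.4}&$\sp_N$, $N\ge2$&$2\cdot\B N$&$\sp_{N-2}+\ft^1$\\\hline
&$\sl_n$, $n=2m\ge6$&$D{\W^2}$;\ \ $D{\W^2}+D\B n$&$\sl_2^m$;\ \ $\ft^1$\\
&$\sl_n$, $n=2m+1\ge5$&$D{\W^2}$;\ \ $D{\W^2}+D\B n$&$\sl_2^m+\ft^1$;\ \ $\ft^1$\\
&$\sl_4$&$2\cdot\B6+D\B4$&$\ft^1$\\
&$\sl_6$&$\B{20}$;\ \ $2\cdot\B{20}$&$\sl_3^2$;\ \ $\ft^2$\\
&$\sl_6$&$\B{20}+D\B6$;\ \ $\B{20}+2\cdot D\B6$&$\sl_2^2+\ft^1$;\ \ $\ft^1$\\
&$\sp_6$&$\B{14'}$;\ \ $\B{14'}+\B6$;\ \ $2\cdot\B{14}$&$\sl_3$;\ \ $\sl_2$;\ \ $\ft^1$\\
&$\so_7$&$2\cdot\B8$&$\sl_3$\\
&$\so_8$&$2\cdot\B8+2\cdot\B{8'}$&$\sl_2$\\
&$\so_9$&$2\cdot\B{16}$&$\sl_3$\\
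&$\so_{10}$&$D\B{16}$;\ \ $D\B{16}+2\cdot\B{10}$&$\sl_4+\ft^1$;\ \ $\sl_2$\\
&$\so_{11}$&$\B{32}+k\cdot\B{11}$, $k=0,2$&$\sl_{5-k}$\\
&$\so_{12}$&$\B{32}+k\cdot\B{12}$, $k=0,2,4$&$\sl_{6-k}$\\
&$\so_{12}$&$2\cdot\B{32}$;\ \ $\B{32}+\B{32'}$&$\sl_2^3$;\ \ $\sl_2^2$\\
&$\so_{13}$&$\B{64}$&$\sl_3^2$\\
&$\G$&$2\cdot\B7$&$\sl_2$\\
&$\F$&$2\cdot\B{26}$&$\sl_3$\\
&$\E_6$&$D\B{27}$&$\so_8$\\
&$\E_7$&$\B{56}$;\ \ $2\cdot\B{56}$&$\E_6$;\ \ $\so_8$\\\hline
\end{tabular}
\end{table}

\Def A saturated representation is \emph{local} if $\fl=\bigoplus_\s\fl(\s)$.
\medskip

The precise form of Theorem \ref{intro} is:

\begin{theorem}\label{main}
A connected reduced representation is either local or one of the multiplicity free representations in Table 2. In the local case,
\begin{equation}\label{formula}
c(V)=\tfrac12\dim V-b(\g)+\sum_\s b\bigl(\fl(\s)\bigr)
\end{equation}
with $\fl(\s)$ as in Table 1.
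\end{theorem}

\begin{table}[ht]
\caption{Connected reduced representations which are not local.}
\small
\begin{tabular}{|lll|}\hline
&$(\g,V)$&$\fl$\\\hline
\e{2.1}&$\sp_N\x\so_n$, $N\ge2$, $n\ge3$&$\sp_{N-n}+\so_{n-N}+\ft^{\lfloor\min(n,N)/2\rfloor}$\\
\e{2.2}&$T(\sl_m\x\sl_n)$, $m\ge n\ge2$, $m\ge3$&$\gl_{m-n}+\ft^{n-1}$\\
\e{2.3}&$\sp_4\x\spin_7$&$\ft^2$\\
\e{2.4}&$\sl_2\x\spin_7$&$\sl_3+\ft^1$\\
\e{2.5}&$\sl_2\x\spin_9$&$\sl_3+\ft^1$\\
\e{2.6}&$\sl_2\x\G$&$\sl_2+\ft^1$\\\hline
\e{2.7}&$\sl_2\x\so_5\vp\sp_4$&$\ft^1$\\
\e{2.8}&$\sl_2\x\so_6\vp T(\sl_4)$&$\ft^2$\\
\e{2.9}&$\sl_2\x\so_7\vp\spin_7\x\sl_2$&$\ft^1$\\
\e{2.10}&$\sl_2\x\so_8\vp\spin_8\x\sl_2$&$\sl_2+\ft^2$\\
\e{2.11}&$\sl_2\x\so_{12}\vp\spin_{12}$&$\sl_4+\ft^1$\\\hline
\end{tabular}
\end{table}

For example, $T(\sl_2\x\sl_7)\vp T(\sl_7\x\sl_3)$ has $\fl=\gl_2$, and its complexity is $35-36+3=2$.

Theorem \ref{main} also determines the defects. Call a factor $\sl_2$ of a piece \emph{active} if the piece is $\sl_2$, $T(\sl_2)$ or an entry of Table 2. There is one exception: the left hand $\sl_2$ of \e{2.9} is not active.

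\begin{corollary}\label{defect}
The defect of a piece is the number of its inactive ports, with two exceptions. It is $1$ for $\sl_2\x\so_3$ if both factors are ports, and for $\sl_2\x\sl_2\x\sl_2$ if all three factors are ports.
\end{corollary}

So Theorems \ref{glue} and \ref{main} give the complexity of every saturated representation in closed form. For non-saturated ones the subspace $\fa$ enters; as in \cite{Kn1}, we do not tabulate it. In complexity one the result is as follows.

\begin{theorem}\label{one}
a) The connected reduced representations of complexity one are those in Table 3.

b) A connected saturated representation which is not reduced has complexity one if and only if all pieces are multiplicity free and one of the following holds:
\begin{itemize}
\item one link has $s=3$, all other links have $s=2$, and all defects are zero;
\item all links have $s=2$, one piece has defect one, and all other defects are zero.
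\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{Connected reduced representations of complexity one.}
\small
\begin{tabular}{|llll|}\hline
&$(\g,V)$&&$\fl$\\\hline
\e{3.1}&$S^5\sl_2$&&$0$\\
\e{3.2}&$\sl_2\x S^4\sl_2$&&$0$\\
\e{3.3}&$\sl_2\x\operatorname{ad}\sl_3$&&$0$\\
\e{3.4}&$\sl_2\x\W_0^2\sp_6$&&$\ft^1$\\
\e{3.5}&$\sl_2\x\F$&&$\sl_3$\\
\e{3.6}&$\sp_N\x\G$&$N\ge6$&$\sp_{N-7}$\\\hline
\e{3.7}&$T(S^3\sl_2)$&&$0$\\
\e{3.8}&$T(\W^3_0\sp_6)$&&$0$\\
\e{3.9}&$T(\W^3\sl_6)$&&$\ft^2$\\
\e{3.10}&$T(\spin_{11})$&&$0$\\
\e{3.11}&$T(\spin_{12})$&&$\sl_2^3$\\
\e{3.12}&$T(\E_7)$&&$\so_8$\\
\e{3.13}&$T(\sl_2\x\so_n)$&$n\ge3$&$\so_{n-4}$\\
\e{3.14}&$T(\sl_2\x\spin_7)$&&$0$\\
\e{3.15}&$T(\sl_n\x\so_3)$&$n\ge3$&$\gl_{n-3}$\\\hline
\e{3.16}&$T(\sl_2\x\sl_n)\vp T(\sl_n\x\sl_2)$&$n\ge4$&$\gl_{n-4}$\\
\e{3.17}&$T(\sl_p\x\sl_3)\vp T(\sl_3\x\sl_q)$&$p\ge q\ge2$&$\gl_{p-3}+\gl_{q-3}$\\
\e{3.18}&$\sl_2\x\so_n\vp\so_n\x\sp_4$&$n\ge7$&$\so_{n-6}$\\
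\e{3.19}&$\sl_2\x\so_n\vp\so_n\x\sp_N$&$n=5,6$; $N\ge4$&$\sp_{N-n}$\\
\e{3.20}&$T(\sp_N)\vp\sp_N\x\so_p$&$p=3,4$; $N\ge6$&$\sp_{N-p-2}$\\
\e{3.21}&$T(\sp_4)\vp\sp_4\x\so_p$&$p\ge3$&$\so_{p-4}$\\
\e{3.22}&$T(\sp_4)\vp\sp_4\x\spin_7$&&$0$\\
\e{3.23}&$T(\sp_4)\vp\so_5\x\sp_N$&$N\ge4$&$\sp_{N-5}$\\
\e{3.24}&$\sl_2\x\so_5\vp\sp_4\x\so_p$&$p\ge3$&$\so_{p-4}$\\
\e{3.25}&$\sl_2\x\so_5\vp\sp_4\x\spin_7$&&$0$\\
\e{3.26}&$\sl_2\x\so_6\vp T(\sl_4\x\sl_p)$&$p\ge3$&$\gl_{p-4}$\\
\e{3.27}&$\sl_2\x\so_9\vp\spin_9\x\sl_2$&&$0$\\
\e{3.28}&$\sl_2\x\so_{13}\vp\spin_{13}$&&$0$\\\hline
\e{3.29}&$T(\underline{\sl}_n)\oplus T(\underline{\sl}_n)\oplus T(\underline{\sl}_n)$&$n\ge3$&$\gl_{n-3}$\\
\e{3.30}&$\W^3\underline{\sl}_6\oplus T(\underline{\sl}_6)\oplus T(\underline{\sl}_6)$&&$\ft^1$\\
\e{3.31}&$\sl_2\x\underline{\so}_6\oplus T(\underline{\sl}_4)\oplus T(\underline{\sl}_4)$&&$0$\\\hline
\end{tabular}
\end{table}

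Finally, such a table exists in every complexity. Call a factor $\sl_n$, $\so_n$ or $\sp_n$ \emph{stable} if it acts through $k\le n$ copies of $D\B n$, $\B n$ or $\B n$, respectively, and through nothing else. Enlarging a stable factor does not change the complexity, by [B] below.

\begin{theorem}\label{finite}
Let $c\ge1$.

a) A connected reduced representation of complexity $c$ has at most $(c+5)/2$ components. For odd $c$ the bound is attained.

b) All these representations arise from finitely many of them by enlarging stable factors, no two of which act on a common component.
\end{theorem}

The proofs are given in \S\ref{proofs}.

\section{The tool box}

We start from the following result of Knop, proved in \cite{Kn2}; see also \cite[\S3]{Kn1}.

\begin{theorem}\label{struct}
There are a Levi subalgebra $\m\subseteq\g$ and an ideal $\fl_0=\fl_1+\sp_{2m_1}+\dots+\sp_{2m_r}$ of $\m$ containing $[\m,\m]$ such that $\fl=\fl_1+\sp_{2m_1-1}+\dots+\sp_{2m_r-1}$ and, as $\fl_0$-modules,
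\[
V\cong\g/\m\oplus\C^{2m_1}\oplus\dots\oplus\C^{2m_r}\oplus V_0 .
\]
Here $V_0$ is trivial, of dimension $2\dim\m/\fl_0+2c(V)$.
\end{theorem}

In terms of Knop's algorithm, $\m$ is the final Levi subalgebra, the toroidal weights are those of $V_0$, and $\fl_0$ is their kernel. The discarded weights $\pm(\chi-\alpha)$ restrict on $\fl_0$ to the weights of $\g/\m$.

Counting dimensions gives \eqref{cl}. Moreover, $\fl$ is the sum of a central torus and of ideals each of which lies in one factor of $\g$. Hence, for an ideal $\mathfrak n\subseteq\g$,
\begin{equation}\label{add}
b(\fl)=b(\fl\cap\mathfrak n)+b(\text{image of $\fl$ in }\g/\mathfrak n).
\end{equation}
Also, $\m$ meets every factor in a proper Levi subalgebra, except for factors $\sp_N$ which act through a single copy of $\C^N$.

\crit{A}\emph{The complexity is additive in products, and it does not increase when $\g$ is enlarged. In particular $c(V_1\oplus V_2)\ge c(V_1)+c(V_2)$.}

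\begin{proof}
The generic rank of a Poisson subalgebra is at most that of the whole algebra. For the last claim, enlarge $\g$ to $\g+\g$.
\end{proof}

\crit{B}\emph{Let $\g=\g_0+\z_k$ and $V=V_1\oplus X_k$, where $\z_k$ acts trivially on $V_1$. Assume that $X_k=U\x\C^k$ with $\z_k=\so_k$ or $\sp_k$, or that $X_k=D(U\x\C^k)$ with $\z_k=\gl_k$. Then $c(V)$ is non-decreasing in $k$, and constant for $k\ge\dim U$.}

\begin{proof}
By classical invariant theory, the quotient of $X_k$ by $O_k$, $Sp_k$ or $GL_k$ is the closed Poisson subvariety of matrices of rank $\le k$ in $\sp(U)$, $\so(U)$ or $\gl(U)$. So the quotients of $V$ for growing $k$ form a chain of closed Poisson subvarieties, which is stationary for $k\ge\dim U$. Passing from $O_k$ to $SO_k$ does not change the generic rank.
\end{proof}

We say that [A] and [B] \emph{reduce} $V$ to $V'$ if $V'$ is obtained by omitting components, enlarging the algebra and lowering such parameters $k$. Then $c(V)\ge c(V')$.

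The \emph{index} of a factor $\s$ is $\iota_\s=\operatorname{tr}_V\xi^2/\operatorname{tr}_\s(\operatorname{ad}\xi)^2$ for $\xi\in\s$.

\crit{C}\emph{If all indices are $\ge1$, then $\fl$ lies in the sum of the factors of index $1$.}

\begin{proof}
Let $\xi$ be a rational element of a Cartan subalgebra of $\fl_0$. By Theorem \ref{struct}, $\operatorname{tr}_V\xi^2\le\operatorname{tr}_\g(\operatorname{ad}\xi)^2$. This reads
\[
\operatorname{tr}_V\xi_\fc^2+\sum_\s(\iota_\s-1)\operatorname{tr}_\s(\operatorname{ad}\xi_\s)^2\le0 .
\]
Hence $\xi_\fc=0$, and $\xi_\s=0$ whenever $\iota_\s>1$. Finally, $\fl_0$ is generated as an ideal by its Cartan subalgebra.
\end{proof}

A non-trivial irreducible module can occur in a symplectic module of index $\le1$ only if it is symplectic of index $\le1$ or has index $\le\frac12$. By the table in \cite{AVE}, these modules and their indices are, up to automorphisms:
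\begin{equation}\label{index}
\begin{gathered}
\sl_n:\tfrac1{2n},\quad \so_n\ (n\ge5):\tfrac1{n-2},\quad \sp_N:\tfrac1{N+2},\quad
\W^2\sl_n\ (n\ge5):\tfrac{n-2}{2n},\\
\W^3\sl_6:\tfrac12,\quad\W^2_0\sp_6:\tfrac12,\quad\W^3_0\sp_6:\tfrac58,\quad
\G:\tfrac14,\quad\F:\tfrac13,\quad\E_6:\tfrac14,\quad\E_7:\tfrac13,\\
\spin_n\ (n=7,9,10,11,12,13):\ \tfrac15,\ \tfrac27,\ \tfrac14,\ \tfrac49,\ \tfrac25,\ \tfrac8{11}.
\end{gathered}
\end{equation}

The next fact is well known.

\crit{D}\emph{Let $\g_1\subseteq\z$ be reductive, and let $\ft$ be a Cartan subalgebra of $\z$ in general position. Then $\ft\cap\g_1$ lies in an ideal of $\z$ which is contained in $\g_1$.}

\begin{proof}
Write $\z=\g_1\oplus\mathfrak q$ as a $\g_1$-module. Then $\ft\cap\g_1$ is the isotropy algebra of a generic element $z_1+q$. The centralizer of $z_1$ in $\g_1$ is a torus, and an element of it which kills the generic vector $q$ kills all of $\mathfrak q$. The kernel of $\g_1$ on $\mathfrak q$ is an ideal of $\z$.
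\end{proof}

For the last criterion we fix a factor $\s$. Let $h(V)$ be the value of $b$ on the image of $\fl$ in $\s$, and put $\kappa(V)=b(\s)-h(V)$. We have $h(V)\ge b(\fl(\s))$, with equality if $V$ is local.

\crit{E}\emph{Let $\g=\g_1+\s+\g_2$ and $V=V_1\oplus V_2$, where $\g_i$ acts only on $V_i$. Then}
\[
c(V)=c(V_1)+c(V_2)+e,\qquad e=b(\s)-h(V_1)-h(V_2)+h(V).
\]

\begin{proof}
Apply \eqref{cl} and \eqref{add} to $V_1$, $V_2$ and $V$, with the ideals $\g_1$, $\g_2$ and $\g_1+\g_2$. The generic isotropy algebra of $\g_1+\g_2$ is the sum of those of $\g_1$ and $\g_2$.
\end{proof}

We call $e$ the \emph{excess}. If $V_1$ and $V_2$ have further common factors, we may split these by [A], and the formula gives a lower bound for $c(V)$.

\section{Proofs of the classification theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{sat}]
The centralizer of $\bar\g$ is $\bar\fc$, so $\bar\g$ is saturated. The algebra $\g$ is an ideal of $\bar\g$ with quotient $\bar\fc/\fc$. The generic isotropy algebra of $\bar\g$ has image $(\fc+\fa)/\fc$ in this quotient. Now use \eqref{cl} and \eqref{add}.
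\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Let $\hat\fl$ be the generic isotropy algebra of $\hat\g$. Its image in each port is contained in a line, by Theorem \ref{struct}. The groups $SL_2$ of the ports move these lines independently. So, at a generic point, the lines belonging to one link are distinct, and the line in a port coming from $T(U)$ is not the given $\ft^1$. Therefore $\fl=\hat\fl\cap\g$ is the kernel of the projection of $\hat\fl$ to the sum of the ports.

Let $\rho$ be the dimension of the image of this projection, and let $w$ be the number of ports. The image is a sum of a torus and copies of $\sp_1$. Thus $b(\hat\fl)-b(\fl)=\rho$ by \eqref{add}. On the other hand, $b(\hat\g)-b(\g)=w+\sum(s-2)$. Since $w-\rho=\sum d(P)$, the assertion follows from \eqref{cl}.
\end{proof}

\begin{lemma}\label{tableone}
For every saturated representation, $\fl(\s)$ is given by Table 1.
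\end{lemma}

\begin{proof}
An element of $\fl(\s)$ has a central part, which acts on each $T(X)$ through a scalar. This scalar vanishes if $X$ has a non-constant $\s$-invariant. For $\s=\sl_n$, the contractions of vectors with covectors force one common scalar on all copies of $\C^n$. For $\s=\sp_N$ acting on $k\ge3$ copies of $\C^N$, the symplectic pairings force all these scalars to vanish. This gives the rows \e{1.1}--\e{1.4}.

For the other modules we apply [C] to $\s+\fc$. It shows that $\iota_\s\le1$ if $\fl(\s)\ne0$, and that the center does not contribute if $\iota_\s=1$. By \eqref{index}, the module then consists of one of the following initial summands and of further summands from the last column. The isotropy algebras of the initial summands are known \cite{El1,Kn1}.\footnote{For $\W^3_0\sp_6$ it is $\sl_3$, as used in the proofs of \cite{Kn1}. The entry $\sl_2$ in Table 1 of the arXiv version is a misprint.} The last column gives the restrictions to them, omitting trivial summands.
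\begin{center}\small
\begin{tabular}{llll}
$\s$&initial summand&isotropy in $\s$&further summands\\\hline
$\sl_n$&$D{\W^2}$&$\sl_2^{\lfloor n/2\rfloor}$&$\B n=\B2+\B{2'}+\cdots$\\
$\sl_4$&$2\cdot\B6$&$\sl_2^2$&$\B4=\B2+\B{2'}$\\
$\sl_6$&$\B{20}$&$\sl_3^2$&$\B6=\B3+\B{3'}$,\ \ $\B{20}=D(\B3\x\B{3'})$\\
$\sp_4$&$2\cdot\B5$&$\sl_2$&$\B4=2\cdot\B2$\\
$\sp_6$&$\B{14'}$&$\sl_3$&$\B6=D\B3$\\
$\sp_6$&$\B{14}$&$\sl_2^3$&$\B{14}=\B2\x\B{2'}+\B2\x\B{2''}+\B{2'}\x\B{2''}$\\
$\so_7$&$2\cdot\B8$&$\sl_3$&$\B7=\B8=D\B3$\\
$\so_8$&$2\cdot\B8$&$\sl_4$&$\B8=\B6$,\ \ $\B{8'}=\B{8''}=D\B4$\\
$\so_9$&$2\cdot\B{16}$&$\sl_3$&$\B9=D\B3$\\
$\so_{10}$&$D\B{16}$&$\sl_4$&$\B{10}=D\B4$,\ \ $\B{16}=\B6+D\B4$\\
$\so_{11}$&$\B{32}$&$\sl_5$&$\B{11}=D\B5$,\ \ $\B{32}=D(\B{10}+\B5)$\\
$\so_{12}$&$\B{32}$&$\sl_6$&$\B{12}=D\B6$,\ \ $\B{32}=D\B{15}$,\ \ $\B{32'}=\B{20}+D\B6$\\
$\so_{13}$&$\B{64}$&$\sl_3^2$&$\B{13}=D(\B3+\B{3'})$\\
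$\G$&$2\cdot\B7$&$\sl_2$&$\B7=2\cdot\B2$\\
$\F$&$\B{26}$&$\so_8$&$\B{26}=\B8+\B{8'}+\B{8''}$\\
$\E_6$&$D\B{27}$&$\so_8$&$\B{27}=\B8+\B{8'}+\B{8''}$\\
$\E_7$&$\B{56}$&$\E_6$&$\B{56}=D\B{27}$
\end{tabular}
\end{center}
Taking isotropy algebras successively gives $\fl\cap\s$. It remains to consider the center when $\iota_\s<1$ and some $X$ has no $\s$-invariant. There are four cases.
\begin{itemize}
\item $D{\W^2}$, $D{\W^2}+D\B n$ and $D\B{16}$. The isotropy algebras are in Tables 2 and 22 of \cite{Kn1}.
\item $D\B{16}+2\cdot\B{10}$. The extra $\ft^1$ of $D\B{16}$ acts non-trivially on the $\sl_4$-fixed vectors of $\B{10}$, so it disappears.
\item $2\cdot\B6+D\B4$ and $\B{20}+k\cdot D\B6$ with $k=1,2$. In both cases the common scalar can be compensated in each of the two factors $\sl_2$, respectively $\sl_3$. This gives one $\ft^1$.
\item $\B{14'}+2\cdot\B6$. Here $\B6$ has an $\sl_3$-invariant, so the scalar vanishes.\qedhere
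\end{itemize}
\end{proof}

Let $v\in V$ be generic, let $x$ be its part in a component $X$, and let $\xi\in\fl=\g_v$. We say that $\xi$ is \emph{local on $X$} if $\xi_\s x\in\fc x$ for all factors $\s$. This holds, for example, if $\xi_\s\ne0$ for at most one factor acting on $X$. The center acts independently on the components, and $\fl\cap\fc=0$. Hence $V$ is local if and only if every $\xi\in\fl$ is local on every component.

\begin{lemma}\label{indec}
An indecomposable reduced representation $X$ is local or one of \e{2.1}--\e{2.6}.
\end{lemma}

\begin{proof}
We may assume that there are at least two factors and, by [C], that some factor $\s$ has index $\le1$. Let $U$ be an irreducible $\s$-module in $X$, and let $k$ be its multiplicity. The centralizer $\z$ of $\s$ in $\sp(X)$ is $\so_k$, $\sp_k$ or $\gl_k$, according as $U$ is symplectic, orthogonal or not self-dual. Write $\g=\s+\g_1$ with $\g_1\subseteq\z$.

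By \eqref{index}, $k\le\dim U+2$ in the first case, and $k\le\dim U$ in the others. The moment map of $\z$ has as image all elements of rank $\le\dim U$. So its value at a generic $x$ is regular semisimple, and its centralizer is a Cartan subalgebra in general position. This Cartan subalgebra contains the $\g_1$-part of every $\xi\in\g_x$. By [D], $X$ is local unless $\g_1$ contains a simple ideal of $\z$.

In the latter case either $\g_1=\z$, or $\z=\so_4$ and $\g_1=\gl_2$. The second alternative gives $T(\sp_N\x\sl_2)$, which is not reduced. In the first, \eqref{index} leaves \e{2.1}--\e{2.6} and
\[
\E_7\x\so_3,\quad T(\spin_{10}\x\sl_2),\quad T(\E_6\x\sl_2),\quad\G\x\sp_4,\quad\W^2_0\sp_6\x\sl_2,\quad\F\x\sl_2 .
\]
In the first five of these, the first factor has index $1$ and the second has index $>1$. They are local by [C]. In the last case, view $x$ as a map $\C^2\to\C^{26}$. The invariant cubic form of $\F$ pulls back to a binary cubic with distinct roots. This cubic is killed by $\xi_{\sl_2}$, so $\xi_{\sl_2}=0$.
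\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The entries of Table 2 are multiplicity free with the stated $\fl$, by Tables 1, 2, 11 and 12 of \cite{Kn1}. Comparison with Table 1 shows that they are not local. Formula \eqref{formula} follows from \eqref{cl} and Lemma \ref{tableone}.

Now let $V$ be connected and reduced, and let $\xi\in\fl$ be non-local on a component $X$. By Lemma \ref{indec}, $X$ is one of \e{2.1}--\e{2.6}. Write $V=X\oplus Y$ and $v=x+y$, and assume $Y\ne0$. We must show that $V$ is one of \e{2.7}--\e{2.11}. Some factor $\s$ acts on both $X$ and $Y$, and it has rank $\ge2$ since $V$ is reduced. Write $X=U\x M$ or $X=T(U\x M)$, where $\s$ acts on $U$.

\emph{Step 1: eigenvalues which detect locality.} Let $H$ be $Sp(U)$, $SO(U)$ or $GL(U)$, according to the type of $U$. This group acts on $X$. Let $\mu\in\operatorname{End}U$ be the value of its moment map at $x$. The non-zero eigenvalues of $\mu$ are simple. Their number is $r=\min(\dim U,\dim M)$, rounded down to an even number if $X$ has type 1. Let $u_1,\dots,u_r$ be eigenvectors for them. Since $\xi_\s$ commutes with $\mu$, we have $\xi_\s u_a=\zeta_au_a$ with $\zeta_a\in\C$.

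Enlarge the algebras acting on $U$ and on $M$ to the full classical ones. Then $X$ becomes \e{2.1} or \e{2.2}. The torus in these two rows is a Cartan subalgebra for the smaller tensor factor, and the $\zeta_a$ are its coordinates (up to a common shift in type 2). Suppose that all $\zeta_a$ vanish or, in type 2, that they are all equal. Then the part of $\xi$ on the smaller tensor factor is zero, and $\xi$ is local on $X$. So this is not the case.

\emph{Step 2: $X=U\x\sl_2$ with $U$ orthogonal.} Let $\eta\in\s$ be the value at $y$ of the moment map of $\s$. It is non-zero and commutes with $\xi_\s$. If $U$ carries an invariant form $\langle\,,\rangle$, it follows that
\[
(\zeta_a+\zeta_b)\,\langle u_a,\eta u_b\rangle=0\qquad\text{for all }a,b .
\]
In type 2 we get $(\zeta_a-\zeta_b)\,u_a^*(\eta u_b)=0$, where the $u^*_a$ are the dual eigenvectors.

The point $x$ is generic independently of $y$, so we may move it by $H$ while $\eta$ stays fixed. The $H$-conjugates of $\eta$ span the simple algebra $\sp(U)$, $\so(U)$ or $\sl(U)$. Hence the matrix coefficients above are non-zero for $a\ne b$, and also for $a=b$ if $U$ is symplectic. In type 2, all $\zeta_a$ are therefore equal. They all vanish if $U$ is symplectic, or if $U$ is orthogonal and $r\ge4$. By Step 1, $U$ is orthogonal and $r=2$. Thus $X=U\x\sl_2$, where $U$ is $\so_n$ ($n\ge5$), $\spin_7$, $\spin_9$ or $\G$. Moreover $\zeta_1=-\zeta_2\ne0$.

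\emph{Step 3: determination of $Y$.} Let $\m\supseteq\g_y$ be the Levi subalgebra of Theorem \ref{struct} for $Y$. If $\s\subseteq\m$, then $\s=\so_5$ acts on $Y$ through one copy of $\C^4$, and $V$ is \e{2.7}.

Otherwise $\m\cap\s$ has a non-zero center. Any $\eta$ in this center commutes with $\xi_\s$, so $2\zeta_1\langle u_1,\eta^2u_1\rangle=0$. Since $u_1$ is a generic isotropic vector, $\eta^2$ is a scalar on $U$. This scalar is non-zero for $\eta\ne0$, because $\eta$ is semisimple. Hence the center is one-dimensional, and $\eta$ has just two eigenvalues on $U$. This excludes $\G$ and leaves two cases.
\begin{itemize}
\item $U=\C^n$ with $n$ even, and $\m\cap\s=\gl_{n/2}$.
\item $U=\spin_n$ with $n=7$ or $9$, and $\m\cap\s=\so_{n-2}+\ft^1$.
\end{itemize}
The semisimple part of $\m\cap\s$ can be read off from Table 1, applied to $Y$. In the first case, $\s$ acts on $Y$ through $D\B4$ ($n=6$), $2\cdot\B{8'}$ ($n=8$) or $\B{32}$ ($n=12$). In the second case it acts through $2\cdot\B n$. As $V$ is reduced, the corresponding component is $T(\sl_4)$, $\spin_8\x\sl_2$, $\spin_{12}$ or $\so_n\x\sl_2$. All factors other than $\s$ are then $\sl_2$, so there are no further components.

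We have obtained \e{2.8}--\e{2.11} and $\sl_2\x\spin_9\vp\so_9\x\sl_2$. In this last case $\xi$ acts on $X$ through $\so_7+\ft^1+\sl_2$. For this algebra $X=T(\spin_7\x\sl_2)$, which has trivial generic isotropy algebra by Lemmas \ref{tableone} and \ref{indec}. This contradicts $\zeta_1\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{defect}]
In a local piece the image of $\fl$ in a factor $\sl_2$ is that of $\fl(\sl_2)$. It is non-zero only for $\sl_2$ and $T(\sl_2)$.

In \e{2.1} and \e{2.2}, the algebra $\fl$ maps onto a Cartan subalgebra for the smaller tensor factor. This settles these rows, except for $\sl_2\x\so_3$, where $\fl=\ft^1$ is diagonal, and for $\sl_2\x\so_4$. There $\fl=\ft^2$ maps isomorphically onto a Cartan subalgebra of any two of the three factors.

In \e{2.4}--\e{2.11} there is one factor $\s\ne\sl_2$, and the image of $\fl$ in the remaining factors is $\fl/\fl(\s)$. It has dimension $2$ for \e{2.10} and dimension $1$ otherwise. By Step 3 above, every $\xi$ is local on the component $\sl_2\x\so_7$ of \e{2.9}. So it vanishes in the left hand $\sl_2$.
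\end{proof}

We turn to small complexity. Let $U$ be a non-trivial irreducible $\s$-module occurring in $V$. Then [A] and [B] reduce $V$ to $U$, $U\x\sl_2$ or $T(U)$, according as $U$ is symplectic, orthogonal or not self-dual. By \eqref{cl}, we get respectively
\begin{equation}\label{dim}
\dim U\le2b(\s)+2c,\qquad\dim U\le b(\s)+c+2,\qquad\dim U\le b(\s)+c+1 .
\end{equation}

\begin{lemma}\label{onecomp}
The indecomposable reduced representations of complexity one are \e{3.1}--\e{3.15}.
\end{lemma}

\begin{proof}
All values of $c$ below come from Theorem \ref{main}. By \eqref{dim} and Weyl's dimension formula, each factor acts through a defining module, through $\spin_7$ or $\G$, or through a module $U$ in one of three lists.

\emph{Symplectic:} $S^3\sl_2$, $S^5\sl_2$, $\W^3_0\sp_6$, $\W^3\sl_6$, $\spin_{11}$, $\spin_{12}$, $\spin_{13}$, $\E_7$. Here $c(U\x\so_3)\ge\frac32\dim U-b(\s)-2\ge2$. So only $U$ and $T(U)$ are possible. We have $c(U)=0$, except for \e{3.1}. We have $c(T(U))=1$, except for $S^5\sl_2$ and $\spin_{13}$, where it is $3$ and $21$. This gives \e{3.7}--\e{3.12}.

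\emph{Orthogonal:} $S^4\sl_2$, $\operatorname{ad}\sl_3$, $\W^2_0\sp_6$, $\F$, $\spin_9$. Here $c(U\x\sp_4)\ge2\dim U-b(\s)-6\ge2$. So only $U\x\sl_2$ is possible. This gives \e{3.2}--\e{3.5} and \e{2.5}.

\emph{Not self-dual:} $\W^2\sl_n$ ($n\ge5$), $S^2\sl_n$ ($n\ge3$), $\spin_{10}$, $\E_6$. Here $c(T(U\x\sl_2))\ge2\dim U-b(\s)-3\ge3$. So only the multiplicity free $T(U)$ is possible.

It remains to treat tensor products of defining modules, $\spin_7$ and $\G$. First consider type 1. A product of three or more modules reduces to $\sl_2\x\so_3\x\so_3$ ($c=3$) or to $\sl_2\x\sp_4\x\sp_4$ ($c=2$), unless it is $\sp_N\x\so_4$. The products of at most two modules are multiplicity free, except for \e{3.6}.

Now consider type 2. A product of three or more modules reduces to $T(\sl_2\x\sl_2\x\sl_3)$, where $c=2$, unless it is $T(\sl_2\x\so_4)$. A product of two self-dual modules of dimension $\ge3$ reduces to $T(\so_3\x\so_3)$, $T(\so_3\x\sp_4)$ or $T(\sp_4\x\sp_4)$, where $c=4,3,3$. Apart from the multiplicity free $T(\sl_n)$, $T(\sp_N)$ and $T(\sl_p\x\sl_n)$, this leaves $T(\sl_p\x U)$ with $U$ self-dual.
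\begin{itemize}
\item If $U=\sp_N$ with $N\ge4$, it is multiplicity free for $p\le3$ or $N=4$. Otherwise it reduces to $T(\sl_4\x\sp_6)$, where $c=2$.
\item If $U$ is orthogonal and $p\ge3$, it is \e{3.15} or reduces to $T(\sl_3\x\so_4)$, where $c=2$.
\item If $U$ is orthogonal and $p=2$, it is \e{3.13}, \e{3.14} or $T(\sl_2\x\G)$, where $c=3$.\qedhere
\end{itemize}
\end{proof}

To combine components we fix a factor $\s$ of rank $\ge2$. For $p\ge1$ put
\[
A_p=T(\sl_n\x\sl_p),\qquad O_p=\so_n\x\sp_{2p},\qquad P_p=\sp_N\x\so_p ,
\]
where $\s$ is the first factor. Thus $A_1=T(\sl_n)$, $P_1=\sp_N$ and $P_2=T(\sp_N)$. From Tables 1 and 2,
\[
\kappa(A_p)=pn-\tbinom{p+1}2,\qquad\kappa(O_p)=p(n-p-1),\qquad\kappa(P_p)=\tfrac12pN-\lfloor p^2/4\rfloor
\]
for $p\le n$, $2p\le n$ and $p\le N$, respectively. For larger $p$ the image of $\fl$ is a Cartan subalgebra of $\s$, and $\kappa$ stays constant. By Theorem \ref{struct}, every component $X$ on which $\s$ acts satisfies $\kappa(X)\ge2$. More precisely, $\kappa(X)$ is at least the dimension of the smallest flag variety of $\s$, unless $X=P_1$.

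Call a connected reduced representation \emph{ordinary at $\s$} if it is local, falls under one of the rows \e{1.1}--\e{1.3}, and is neither $A_1$ nor $P_1$. By Theorem \ref{main}, a reduced component with $h>0$ is ordinary, or is one of the $A_p$, $O_p$, $P_p$, or appears in the last column of Table 4. An ordinary component has a smaller $h$ than the $A_p$, $O_p$ or $P_p$ of the same multiplicity.

\begin{table}[ht]
\caption{Values of $h$. The series begin with $p=1$ and are non-increasing.}
\small
\begin{tabular}{|llll|}\hline
$\s$&$b(\s)$&series&other components\\\hline
$\sl_n$, $n\ge5$&&&$T(\W^2\sl_n)$: $n$\\
$\sl_4$&9&$A_p$: 6, 4, 3;\ \ $O_p$: 5, 3&\\
$\sl_6$&20&$A_p$: 15, 11, 8&$\W^3\sl_6$: 10;\ \ $T(\W^2\sl_6)$: 6;\ \ $T(\W^3\sl_6)$: 2\\
$\sp_4$&6&$P_p$: 4, 3, 2;\ \ $O_p$: 3, 2&$\sp_4\x\spin_7$: 2\\
$\sp_6$&12&$P_p$: 9, 7, 5&$\W^3_0\sp_6$: 5;\ \ $\W^2_0\sp_6\x\sl_2$: 1\\
$\so_7$&12&$O_p$: 7, 4&$\spin_7\x\sl_2$: 6;\ \ $\spin_7\x\sp_4$: 2\\
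$\so_8$&16&$O_p,O_p',O_p''$: 10, 6, 4&\\
$\so_9$&20&$O_p$: 13, 8&$\spin_9\x\sl_2$: 6\\
$\so_{10}$&25&$O_p$: 17, 11&$T(\spin_{10})$: 10\\
$\so_{11}$&30&$O_p$: 21, 14&$\spin_{11}$: 14\\
$\so_{12}$&36&$O_p$: 26, 18, 12&$\spin_{12}$: 20;\ \ $T(\spin_{12})$: 6\\
$\so_{13}$&42&$O_p$: 31, 22&$\spin_{13}$: 10\\
$\G$;\ \ $\F$&8;\ \ 28&&$\G\x\sl_2$: 3;\ \ $\F\x\sl_2$: 5\\
$\E_6$;\ \ $\E_7$&42;\ \ 70&&$T(\E_6)$: 16;\ \ $\E_7$: 42;\ \ $T(\E_7)$: 16\\\hline
\end{tabular}
\end{table}

\begin{lemma}\label{attach}
Let $W\oplus X$ be reduced, where $W$ is connected, $X$ is a component, and $\s$ acts on both. Assume that $h(W)=0$, or that $W$ is ordinary at $\s$, or that $W$ has at least two components. Then $c(W\oplus X)\ge c(W)+2$, unless $W\oplus X$ is \e{3.29}, \e{3.30} or \e{3.31}.
\end{lemma}

\begin{proof}
We may split all other common factors. Then [E] applies, and the excess satisfies $e\ge\kappa(X)-h(W)=\kappa(W)-h(X)$. This settles the case $h(W)=0$.

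\emph{Suppose that $W$ is ordinary}, with multiplicity $k$. For $\sl_n$ we have $k\ge2$, with equality only if $W=A_1\vp A_1$. For $\so_n$ we have $k\ge4$. For $\sp_N$ we have $k\ge3$, with equality only if $W=P_1\vp P_2$.

Assume first that $\s$ acts on $X$ through the same defining module. Then $X$ reduces to $A_1$, $O_1$ or $P_1$. For these the excess is at least
\[
\min(k,n)-1,\qquad\min(k,n-1)-1,\qquad\lfloor\min(k,N)/2\rfloor ,
\]
respectively. This is $\ge2$, except for $\sl_n$ with $k=2$ and $\sp_N$ with $k=3$. In the first exception $X=A_1$ gives \e{3.29}, and every other $X$ reduces to $A_2$, with excess $2$. In the second, $X\ne P_1$ by saturation, so $X$ reduces to $P_2$, again with excess $2$.

Now assume that $\s$ acts on $X$ through another module. For $\sl_n$ we have $\kappa(W)=2n-2$ if $k=2$, and $\kappa(W)\ge3n-4$ if $k\ge3$. For $\so_n$ we have $\kappa(W)=2n-4$ if $k=4$, and $\kappa(W)\ge3n-9$ if $k\ge6$. For $\sp_N$ we have $\kappa(W)\ge\frac32N-1$. By Table 4, $\kappa(W)-h(X)\ge2$ with three exceptions:
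\begin{itemize}
\item $\sl_4$, $k=2$, $X=O_1$, which is \e{3.31};
\item $\sl_6$, $k=2$, $X=\W^3\sl_6$, which is \e{3.30};
\item $\so_{12}$, $k=4$, $X=\spin_{12}$, where $e=h(W\oplus X)=b(\sl_2)=2$.
\end{itemize}

\emph{Suppose that $W$ is not ordinary}, has at least two components, and has $h(W)>0$. Then $W$ is one of \e{2.7}--\e{2.11}, or it falls under an entry of Table 1 with two different modules. The possible values of $h(W)$, and the lower bounds for $\kappa(X)$, are:
\begin{center}\small
\begin{tabular}{l|cccccccccc}
$\s$&$\sl_n$, $n\ge5$&$\sl_4$&$\sl_6$&$\sp_4$&$\sp_6$&$\so_7$&$\so_8$&$\so_{10}$&$\so_{11}$&$\so_{12}$\\\hline
$h(W)$&1&2&5, 1&1&2&1&4&2&5&10, 4, 2\\
$\kappa(X)\ge$&$n-1$&3&5&3&5&5&6&8&9&10
\end{tabular}
\end{center}
For $\sp_4$ and $\sp_6$ we have used that $W$ contains $P_1$, so $X\ne P_1$. The difference is $\ge2$, except for $\sl_4$, for $\sl_6$ with $h(W)=5$, and for $\so_{12}$ with $h(W)=10$. In these cases Table 4 leaves only $X=A_1$, $A_1$ and $O_1$. We obtain \e{3.31}, \e{3.30}, and a representation of complexity $40-40+2=2$ with $c(W)=0$.
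\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
a) Formula \eqref{formula} gives $c=1$ for each entry of Table 3. Conversely, let $V$ be connected and reduced with $c(V)\le1$. Lemma \ref{onecomp} covers the case of one component. If there are at least three, we remove one so that the rest stays connected. Then Lemma \ref{attach} shows that $V$ is one of \e{3.29}--\e{3.31}.

So let $V=X\oplus Y$ have two components, and assume first that they have just one common factor $\s$. By Lemma \ref{attach}, each of them is one of the $A_p$, $O_p$, $P_p$ or appears in Table 4.

Suppose that they belong to the same series. Then $V$ is local, and [E] gives
\begin{equation}\label{exc}
\begin{aligned}
c(A_p\vp A_q)&=(p-1)(q-1)&&(p+q\le n+1),\\
c(O_p\vp O_q)&=2pq-p-q&&(2p+2q\le n+1),\\
c(P_p\vp P_q)&=\Bigl\lfloor\tfrac{(p+q)^2}4\Bigr\rfloor-\Bigl\lfloor\tfrac{p^2}4\Bigr\rfloor-\Bigl\lfloor\tfrac{q^2}4\Bigr\rfloor-\Bigl\lfloor\tfrac{p+q}2\Bigr\rfloor&&(3\le p+q\le N+1).
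\end{aligned}
\end{equation}
Outside these ranges $h(V)=0$, so $c(V)=\kappa(X)+\kappa(Y)-b(\s)$. By [B], the complexity is non-decreasing in $p$ and $q$. Let $p\le q$. The pairs $(A_1,A_q)$, $(O_1,O_1)$, $(P_1,P_q)$ and $(P_2,P_2)$ are multiplicity free. The complexity is $\ge2$ for the following pairs and all larger ones:
\begin{gather*}
(A_2,A_3)\text{ if }n\ge4;\qquad(O_1,O_3)\text{ if }n\ge7;\qquad(O_2,O_2);\\
(P_2,P_5)\text{ if }N\ge6;\qquad(P_3,P_3).
\end{gather*}
What remains is \e{3.16}--\e{3.21}.

For all other pairs, [E] requires $h(X)+h(Y)\ge b(\s)-1$. By Table 4 and saturation, this leaves \e{3.22}--\e{3.28} and the following pairs, which are multiplicity free by \cite{Kn1}.
\begin{itemize}
\item $\sl_n$: $T(\W^2\sl_n)$ with $A_1$. For $n=6$ also $\W^3\sl_6$ with $A_1$ or $A_2$.
\item $\sl_4$: $(A_1,O_p)$ and $(A_2,O_1)$.
\item $\sp_4$: $(P_1,O_p)$, $(P_2,O_1)$, and $P_1$ with $\sp_4\x\spin_7$.
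\item $\sp_6$: $\W^3_0\sp_6$ with $P_1$ or $P_2$.
\item $\so_7$: $\spin_7\x\sl_2$ with $O_1$ or with a second $\spin_7\x\sl_2$.
\item $\so_8$: $(O_1,O_1')$ and $(O_2,O_1')$.
\item $\so_{10}$, $\so_{11}$: $O_1$ with $T(\spin_{10})$, respectively $\spin_{11}$.
\item $\so_{12}$: $\spin_{12}$ with $O_1$, $O_2$ or the other half-spin module.
\end{itemize}

Finally, suppose that $X$ and $Y$ have a second common factor. After splitting all common factors except one, we get one of the pairs just found, and both members have a second factor of rank $\ge2$. This happens only in \e{3.17}. By symmetry both common factors are $\sl_3$. But then $c(V)\ge18-12>1$.

b) Every piece has a port. By Theorem \ref{main} and Corollary \ref{defect}, a piece of positive complexity has only inactive ports. So it contributes at least $2$ to the sum in Theorem \ref{glue}. Hence all pieces are multiplicity free, and the assertion follows from that theorem.
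\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
a) Order the $r$ components so that every initial sum is connected, and assume $r\ge3$. By Lemma \ref{attach}, the first three have complexity $\ge1$, and each further one adds at least $2$. Thus $c\ge2r-5$. Equality holds for $r$ copies of $T(\sl_3)$ with a common $\sl_3$.

b) Here ``bounded'' means bounded in terms of $c$. A component on which $t$ factors act reduces to one with $t$ factors $\sl_2$. Hence $c\ge2^{t-1}-2t-1$. Together with a), this bounds the number of factors. Choose $R$ sufficiently large in terms of $c$, and call a factor \emph{large} if its rank exceeds $R$. By \eqref{dim}, the other factors act through modules of bounded dimension.

\emph{A large factor acts only through its defining module and the dual of it.} By \eqref{dim} and the list of modules of small dimension \cite[Theorem 5.1]{Lu}, the only other candidates are $\W^2\sl_n$, $S^2\sl_n$, their duals, and orthogonal modules of dimension $(2+o(1))\,b(\s)$. The last kind violates \eqref{dim}. Suppose that $U=\W^2\sl_n$ or $U=S^2\sl_n$ occurs. As $c\ge1$, the representation $V$ is neither $T(U)$ nor $T(\W^2\sl_n)\vp A_1$. So it reduces to one of
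\[
T(U\x\sl_2),\qquad T(\W^2\sl_n)\vp T(S^2\sl_n),\qquad T(U)\vp A_2,\qquad T(S^2\sl_n)\vp A_1 .
\]
In each case $\frac12\dim V-b(\g)\ge n-3$, a contradiction.

\emph{No two large factors act on one component $X$.} Suppose they do. Assume that a third factor acts on $X$, or that $X$ has type 2 and one of the two modules is self-dual. Reduce both modules to the same even dimension $n\in\{R-1,R\}$, and reduce the product of the remaining ones, if any, to dimension $2$ or $3$. Then \eqref{cl} gives $c\ge n^2/4-O(n)$, which is impossible. So $X$ is \e{2.1} or \e{2.2}.

If the defining module of one of the two factors occurs at least twice outside $X$, then $V$ reduces to $A_p\vp A_2$, $O_p\vp O_1$ or $P_p\vp P_2$ with $p=\lfloor R/2\rfloor$. By \eqref{exc}, $c\ge p/2-1$, which is again impossible. So each of the two factors acts on at most one further component, and this is $A_1$ or $P_1$. As $V$ is not multiplicity free, it must be
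\[
T(\sl_m)\vp T(\sl_m\x\sl_n)\vp T(\sl_n).
\]
By \eqref{formula} this has complexity $\min(m,n)-1\ge R$, a contradiction.

It follows that each large factor acts with bounded multiplicity. By [B], we can lower the ranks of these factors to bounded values, keeping them stable and keeping the complexity equal to $c$. The resulting representation is connected, reduced and of bounded dimension. There are only finitely many such representations.
\end{proof}

\end{document}
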